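\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\sX}{\mathsf X}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\coker}{coker}
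\DeclareMathOperator{\divi}{div}

\title[Class numbers of moduli of del Pezzo pairs]
{Class numbers of moduli spaces of del Pezzo pairs via discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pan, Si and Wu that computes the class number of the Baily--Borel compactification $P_d^*$ of the moduli space of del Pezzo pairs of degree $d$. The proof needs no GIT compactification, no stability analysis and no period map for singular pairs. It compares the discriminants of the equations of a smooth pair with the characters of the group of coordinate changes, and it counts the divisors outside $P_d$ by a Cremona reduction modulo $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A \emph{del Pezzo pair} of degree $d$ is a smooth del Pezzo surface $X$ with $K_X^2=d$, together with a smooth curve $C\in|-2K_X|$. The double cover of $X$ branched along $C$ is a K3 surface with an antisymplectic involution. Its periods embed the moduli space $P_d$ of such pairs in a locally symmetric variety $\cF_d$ of dimension $10+d$. We write $P_d^*$ for the Baily--Borel compactification of $\cF_d$. The birational models in the Hassett--Keel--Looijenga program of Laza--O'Grady \cite{LO} are defined by Weil divisors on spaces of this kind, so one wants to know $\Cl(P_d^*)_\bQ$. This group is larger than $\Pic(P_d^*)_\bQ$, which has rank one by \cite{LY}.

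Pan, Si and Wu \cite{PSW} computed it by comparison with GIT quotients, in the manner of \cite{GLT}. In each degree they construct a projective quotient, analyze the stability of smooth and nodal pairs, and extend the period map over the nodal ones. Degrees $7$ and $8$ require variation of GIT over Hilbert schemes of points, and degree $3$ uses a computer search. Such ranks can also be expressed through vector-valued cusp forms \cite{Br,BLMM}, a route that depends on Arthur's classification of automorphic representations. The purpose of this paper is to obtain the class numbers without either method.

\subsection{Main results}
In degree $8$ we take $X=Bl_p\bP^2$. For $\bP^1\times\bP^1$ see Remark~\ref{rem:quadric}.

\begin{thm}[{Pan--Si--Wu \cite[Theorem 1.1 and \S4]{PSW}}]\label{thm:main}
The class numbers of $P_d^*$ are as follows.
\[
\begin{array}{|c|*{9}{c|}}\hline
d&9&8&7&6&5&4&3&2&1\\ \hline
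\dim\Cl(P_d^*)_\bQ&2&3&4&4&4&3&3&3&3\\ \hline
\end{array}
\]
The group is spanned by the components of $\cF_d\setminus P_d$, listed in Proposition~\ref{pro:boundary}, and by one further divisor $H_h$ when $d=7,8$. These generators are independent for $d\ge2$ and satisfy exactly one relation for $d=1$.
\end{thm}

Our starting point is that a second compactification is unnecessary. The relations among the divisors outside $P_d$ are the divisors of the invertible functions on $P_d$, and both these functions and $\Cl(P_d)_\bQ$ can be read from the classical equations of \emph{smooth} pairs. Those equations form the complement of $k\le3$ irreducible hypersurfaces in a vector space, and $P_d$ is the set of orbits of a group $G$, which need not be reductive. Unique factorization then leads to
\begin{equation}\label{eq:count}
\dim\Cl(P_d^*)_\bQ=b-k+\operatorname{rank}\Hom(G,\bG_m),
\end{equation}
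where $b$ is the number of components of $\cF_d\setminus P_d$. A single reduction modulo $2$ finds $b$ in all degrees, and replaces the degree-by-degree classification of $(-2)$-vectors in \cite[\S4.1]{PSW}.

The tools are not new. The exact sequence behind \eqref{eq:count} combines the localization sequence, also used in \cite{PSW}, with a variant of the sequence of Knop--Kraft--Vust \cite{KKV}; we prove the form we need. Di Lorenzo \cite{DL} computes Picard groups of moduli of low degree K3 surfaces from quotient presentations. Hattori--Maeda \cite{HM} use the weight of a discriminant in the same way as we do, for rational elliptic surfaces. The link between $(-2)$-curves and $(-4)$-vectors comes from Alexeev--Nikulin \cite{AN}, and the orbits for $d=5$ were found by Artebani--Kond\=o \cite{AK}. Our contribution is the resulting proof of Theorem~\ref{thm:main}.

As a supplement, Theorem~\ref{thm:eight} recovers the unconditional assertions of \cite[Theorem 1.3]{PSW} on $P_8^*$. We do not discuss the conditional wall-crossing predictions made there.

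\subsection*{Organization of the paper}
The ground field is $\bC$, and root lattices are negative definite. Section~\ref{sec:prelim} states the standard facts that we quote. Section~\ref{sec:eq} treats the equations of del Pezzo pairs. Section~\ref{sec:class} describes $\cF_d\setminus P_d$ and proves Theorem~\ref{thm:main}. Section~\ref{sec:eight} is the supplement on degree $8$. No result of \cite{PSW} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Locally symmetric varieties and Heegner divisors}
Let $T=U^2\oplus T_0$ be an even lattice, where $U$ is the hyperbolic plane and $T_0$ is negative definite. Assume that $T$ is \emph{$2$-elementary}, that is, $2T^*\subset T$. Let $\cD$ be one of the two components of
\[
\{[\omega]\in\bP(T_\bC):\omega^2=0,\ \omega\cdot\bar\omega>0\},
\]
and let $O^+(T)$ be its stabilizer in $O(T)$. By \cite{BB}, $\cF=O^+(T)\backslash\cD$ is an open subset of a normal projective variety $\cF^*$, with complement of dimension at most $1$. It is a finite quotient of a smooth variety, hence $\bQ$-factorial.

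For primitive $v\in T$ with $v^2<0$, the image of $\cD_v=\cD\cap v^\perp$ is a prime divisor $H_v\subset\cF$. Two such vectors give the same divisor exactly when they lie in one $O^+(T)$-orbit. We use the same letter for a divisor and its closure in $\cF^*$.

We quote two facts about lattices.
\begin{itemize}
\item (Nikulin \cite[Theorems 3.6.2, 3.6.3]{Ni1}.) An indefinite even $2$-elementary lattice is determined by its signature, its discriminant, and whether its discriminant quadratic form is integer valued. Every isometry of that form lifts to the lattice.
\item (Eichler's criterion \cite[Proposition 3.3]{GHS1}.) Write $v\cdot T=\divi(v)\bZ$ with $\divi(v)>0$. Primitive vectors of $T$ with the same square and the same class $v/\divi(v)\in T^*/T$ lie in one $O^+(T)$-orbit.
\end{itemize}

\begin{lem}\label{lem:orbits}
The $(-2)$-vectors of $T$ outside $2T^*$ form one $O^+(T)$-orbit. For $m=1,2,3$, the map $v\mapsto v/2$ identifies the $O^+(T)$-orbits of vectors $v\in2T^*$ of square $-2m$ with the $O(T^*/T)$-orbits of elements of square $-m/2 \bmod 2$.
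\end{lem}

\begin{proof}
All these vectors are primitive, with $\divi(v)=1$ in the first case and $\divi(v)=2$ in the second. Acting by $-1$ on one copy of $U$ exchanges the two components and is trivial on $T^*/T$, so $O^+(T)\to O(T^*/T)$ is onto. By Eichler's criterion only existence remains. A $(-2)$-vector of $U$ is not in $2T^*$. If $y\in T_0^*$ has $y^2\equiv-m/2\bmod2$, choose $u\in U$ with $u^2=-m/2-y^2$ and take $v=2(y+u)$.
\end{proof}

\subsection{Del Pezzo pairs and K3 surfaces with involution}\label{sub:K3}
Put $n=9-d$. Let $I$ be the lattice with orthogonal basis $e_0,\dots,e_n$, where $e_0^2=1$ and $e_i^2=-1$ for $i>0$, and put $K=-3e_0+e_1+\dots+e_n$. A K3 surface with antisymplectic involution $(Y,\tau)$ has \emph{type $d$} if its invariant lattice is isometric to $I(2)$. By Nikulin's theorem its anti-invariant lattice is then $T=U^2\oplus T_0$, with
\[
T_0=D_{2d}\oplus A_1^{8-d}\ \ (d\le7),\qquad
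E_8\oplus E_7\oplus A_1\ \ (d=8),\qquad
E_8^2\oplus A_1\ \ (d=9).
\]
Here $D_2=A_1^2$. By definition, $\cF_d$ and $P_d^*$ are the varieties $\cF$ and $\cF^*$ attached to this lattice. We quote two facts about involutions; both are also stated in \cite[\S3]{Ma}.
\begin{itemize}
\item (Nikulin \cite[Theorem 4.2.2]{Ni2}.) If the invariant lattice of an antisymplectic involution has rank $r\le9$ and discriminant $\pm2^a$, the fixed locus is the disjoint union of a smooth curve of genus $(22-r-a)/2$ and $(r-a)/2$ rational curves.
\item (Torelli theorem \cite{Yo}, \cite[\S2]{AEH}.) The period map is a bijection from the isomorphism classes of $(Y,\tau)$ of type $d$ onto $\cF_d\setminus\bigcup_{v^2=-2}H_v$. On the base of an algebraic family it is a morphism.
\end{itemize}

Let $(Y,\tau)$ have type $d$, with quotient $\pi\colon Y\to X$. The branch curve $C\in|-2K_X|$ is smooth and connected of genus $d+1$. Hence $K_X^2=d$ and $-K_X$ is nef and big. Thus $X$ is a weak del Pezzo surface, and it is a del Pezzo surface exactly when it has no $(-2)$-curve. Comparing discriminants shows that $\pi^*\Pic X$ is the whole invariant lattice. So $\Pic X$ is odd, $X$ is an iterated blowup of $\bP^2$, and $(\Pic X,K_X)\cong(I,K)$; see \cite[\S8.1]{Do}.

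Conversely, the double cover of a del Pezzo pair of degree $d$ has $r=a=10-d$, so its invariant lattice is $\pi^*\Pic X\cong I(2)$. Since $(X,C)$ and $(Y,\tau)$ determine each other, we may identify $P_d$ with its set of periods in $\cF_d$. This set is open by Proposition~\ref{pro:boundary}. The group $\Aut(X,C)$ is finite, because its elements lift to automorphisms of $Y$ that fix an ample class.

\section{Equations and discriminants for \texorpdfstring{$P_d$}{Pd}}\label{sec:eq}

Let $V$ be a representation of a linear algebraic group $G$. A nonzero rational function $f$ on $V$ is \emph{semi-invariant of weight $\chi$} if $f(gv)=\chi(g)f(v)$. An irreducible polynomial with invariant zero set is semi-invariant. Let $\sX\subset\Hom(G,\bG_m)_\bQ$ be the span of the weights of all semi-invariants.

\begin{pro}\label{pro:eq}
For each $d$ there are a representation $V$ of a linear algebraic group $G$, pairwise non-proportional irreducible semi-invariant polynomials $f_1,\dots,f_k$, and a surjective morphism
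\[
p\colon V^\circ=\{f_1\cdots f_k\ne0\}\longrightarrow P_d
\]
whose fibres are $G$-orbits with finite stabilizers. We have $\sX=\Hom(G,\bG_m)_\bQ$, and the map $\wt\colon\bQ^k\to\sX$ given by the weights of the $f_i$ is
\begin{enumerate}
\item injective with one-dimensional cokernel if $d=7,8$;
\item surjective with one-dimensional kernel if $d=1$;
\item bijective otherwise.
\end{enumerate}
\end{pro}

The proof occupies this section. In every degree $V$ is a space of equations, $V^\circ$ is the set of those defining a del Pezzo pair, and $p$ is the period map of the family of double covers.

\begin{lem}\label{lem:disc}
Let $\mathcal X\to B$ be a family of smooth del Pezzo surfaces of degree $d\ge2$ over an irreducible variety. Let $V_2$ be a finite-dimensional space of sections of a line bundle on $\mathcal X$, which cuts out the complete system $|-2K_X|$ on every fibre $X$. Then the points of $B\times V_2$ that do not define a smooth curve form an irreducible hypersurface.
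\end{lem}

\begin{proof}
Since $-2K_X$ is very ample, the pairs $(x,s)\in\mathcal X\times V_2$ such that $s$ vanishes to order at least $2$ at $x$ along the fibre form a vector bundle over $\mathcal X$. Its image in $B\times V_2$ is closed and irreducible, and is a proper subset by Bertini's theorem. It remains to see that the singular members of each $|-2K_X|$ have codimension one. Otherwise a general pencil would have only smooth members. Blowing up its base points would give the relation $e(X)+C^2=2e(C)$ between Euler numbers, whose left side is positive and whose right side is negative.
\end{proof}

\subsection{Degrees \texorpdfstring{$d\ge5$}{at least 5}}\label{sub:high}
Here $X$ is unique up to isomorphism. Take $V=H^0(X,-2K_X)$ and $G=\Aut(X)\times\bG_m$. The orbits in $V^\circ$ are the isomorphism classes of pairs, and the stabilizers are the groups $\Aut(X,C)$. By Lemma~\ref{lem:disc}, $k=1$. The discriminant $f_1$ is homogeneous of positive degree, so its weight is nonzero.

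For $d=5$ the group $\Aut(X)$ is finite, and for $d=9$ it is $\PGL_3$. For $d=6$ its identity component is a torus, on which the Cremona involution acts by inversion. In these three cases $\Hom(G,\bG_m)$ has rank one, so $\wt$ is bijective.

For $d=8$ (resp.\ $d=7$), $X$ is the blowup of $\bP^2$ (resp.\ $\bP^1\times\bP^1$) at the origin of an affine chart with coordinates $x,y$. Every automorphism preserves the exceptional curve $E$; for $d=7$ it is the middle one in the chain of three $(-1)$-curves. Hence
\[
\Aut(X)=\bG_a^2\rtimes\GL_2,\qquad\text{resp.}\qquad(\bG_a\rtimes\bG_m)^2\rtimes\bZ/2,
\]
where $\bZ/2$ exchanges the factors. In both cases $\Hom(G,\bG_m)$ has rank two.

An element of $V$ is a polynomial $s=s_2+s_3+\cdots$ of degree at most $6$ (resp.\ bidegree at most $(4,4)$), with $s_i$ homogeneous of degree $i$ in $x,y$. The discriminant $\delta$ of the binary quadratic form $s_2=s|_E$ is an irreducible semi-invariant of nonzero weight. It is fixed by the one-parameter subgroup $s\mapsto t^{-2}s(tx,ty)$ of $G$. This subgroup does not fix $f_1$. If it did, letting $t\to0$ would give $f_1(s)=f_1(s_2)$ for all $s$; but $f_1(s_2)=0$, since the curve defined by $s_2$ is nonreduced at infinity. So the weights of $f_1$ and $\delta$ form a basis of $\Hom(G,\bG_m)_\bQ$, which proves (1).

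For $d=7,8$ we define $H_h$ to be the closure of $p(V^\circ\cap\{\delta=0\})$. It is the locus where $C$ is tangent to $E$.

\subsection{Degrees \texorpdfstring{$d\le4$}{at most 4}}
We use the classical anticanonical models \cite[\S8.3]{Do}. In the table, $Q,Q_1,Q_2$ are quadratic forms and $F_i$ is a form of degree $i$ in the variables $x=(x_0,\dots,x_d)$ of weight one, while $c$ is a scalar.
\[
\begin{array}{|c|c|c|c|c|}\hline
d&\text{ambient space}&X&C&G\\ \hline
4&\bP^4&Q_1=Q_2=0&Q=0&\SL_5\times\Pi\\
3&\bP^3&F_3=0&Q=0&\GL_4\times\bG_m\\
2&\bP(1,1,1,2)&z^2=F_4&cz+Q=0&\GL_3\times\bG_m\\
1&\bP(1,1,2,3)&u^2=z^3+F_4z+F_6&cz+Q=0&\GL_2\times\bG_m\\ \hline
\end{array}
\]
Let $V=V_1\oplus V_2$, where $V_1$ consists of the coefficients in the column $X$ and $V_2$ of those in the column $C$. The first factor of $G$ acts on $x$, and $\bG_m$ rescales $V_2$. The group $\Pi=\bG_a^2\rtimes(\GL_2\times\bG_m)$ changes the basis $Q_1,Q_2$, rescales $Q$, and adds combinations of $Q_1,Q_2$ to $Q$. In every row $\Hom(G,\bG_m)$ has rank two.

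\subsubsection*{Orbits}
An isomorphism of pairs induces one of anticanonical rings, so it is given by a graded substitution of the variables. The shape of the equation forces $z\mapsto t^2z$ for $d=2$, and $(z,u)\mapsto(t^2z,t^3u)$ for $d=1$, for some $t\ne0$. After a weighted rescaling of all variables we have $t=1$. Hence in every row the orbits in $V^\circ$ are the isomorphism classes of pairs. An element of a stabilizer that acts trivially on $X$ acts on $x$ by a root of unity of order at most $6$, and is determined by it. So the stabilizers are finite.

\subsubsection*{Singular surfaces}
The points of $V_1$ that do not define a smooth surface form an irreducible hypersurface $\{f_1=0\}$. For $d=2,3$, $f_1$ is the usual discriminant of a form. For $d=1,4$, consider the variety of pairs consisting of an equation and a singular point.
\begin{itemize}
\item For $d=4$, the condition at a given point of $\bP^4$ is that $Q_1,Q_2$ vanish and that their $2\times4$ Jacobian matrix has rank at most one. It is irreducible of codimension $5$.
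\item For $d=1$, a singular point has $u=0$ and $x\ne0$. Such points form an irreducible surface, and each of them imposes three independent affine linear conditions on $(F_4,F_6)$.
\end{itemize}
In both cases this variety is irreducible of dimension $\dim V_1-1$. Its projection to $V_1$ has a finite nonempty fibre, over $x_0x_1=x_2x_3=x_4^2$ and over $u^2=z^3+x_0^5x_1$ respectively. So its image, which is closed, is an irreducible hypersurface.

\subsubsection*{Singular curves}
For $d\ge2$, Lemma~\ref{lem:disc} with $B=\{f_1\ne0\}\subset V_1$ shows that $V\setminus V^\circ$ has exactly one more component $\{f_2=0\}$. Thus $k=2$. The polynomial $f_2$ involves the coordinates of $V_2$, since every smooth $X$ carries a smooth $C$.

Let $d=1$. If $c=0$, the equation of $C$ vanishes to order at least $2$ at the point $x=0$ of $X$, so we put $f_2=c$. If $c\ne0$, then $C$ is the curve
\[
u^2=g(x),\qquad g=F_6-F_4Q/c-(Q/c)^3,
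\]
which is smooth exactly when $g$ has six distinct roots. Since $(F_4,g,c,Q)$ are coordinates on $\{c\ne0\}$, the discriminant of $g$ cuts out an irreducible hypersurface there. Let $f_3$ define its closure. Unlike $f_1$ and $f_2$, it depends on $Q$: the sextic $x_0^5x_1-Q^3$ has a multiple root for $Q=0$ but not for $Q=x_1^2$. Thus $k=3$.

\subsubsection*{Weights}
Since $G$ is connected and preserves $V^\circ$, each $f_i$ is semi-invariant. Rescaling $V_2$ fixes $f_1$ but not $f_2$. The centre of $\GL_{d+1}$ (of $\GL_2\subset\Pi$ if $d=4$) acts on $V_1$ with nonzero weights of one sign, so it does not fix $f_1$. Hence the weights of $f_1,f_2$ form a basis of $\Hom(G,\bG_m)_\bQ$. This completes the proof of Proposition~\ref{pro:eq}.\qed

\section{Class group of \texorpdfstring{$P_d^*$}{Pd*}}\label{sec:class}

\subsection{Orbits modulo 2}
Give $I/2I$ the quadratic form $x^2\bmod4$. The class $\bar K$ of $K$ is the only class with $\bar K\cdot x\equiv x^2\bmod2$ for all $x$, so every isometry of $I/2I$ fixes it. A \emph{root} of $I$ is a vector $\alpha$ with $\alpha^2=-2$ and $\alpha\cdot K=0$. Let $W$ be the group generated by the reflections $x\mapsto x+(x\cdot\alpha)\alpha$ in the roots. It preserves the set of roots and contains the permutations of $e_1,\dots,e_n$.

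\begin{lem}\label{lem:mod2}
Let $x\in I/2I$.
\begin{enumerate}
\item Suppose $x\ne\bar K$. Then $x$ is $W$-equivalent to $e_0$ if $x^2\equiv1\bmod4$, and to $e_1+e_2$ if $x^2\equiv2\bmod4$.
\item Suppose $x^2\equiv2\bmod4$. Then $x$ contains a root if and only if $(d,x)\ne(2,\bar K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $x=\sum_{i\in S}e_i$ with $S\subsetneq\{0,\dots,n\}$. If $|S|\ge3$, some four-element set $J=\{0,i,j,l\}$ meets $S$ in exactly three elements: take $i,j,l\in S$ if $0\notin S$, and $i,j\in S$, $l\notin S$ if $0\in S$. The reflection in $e_0-e_i-e_j-e_l$ replaces $S$ by its symmetric difference with $J$, which has two fewer elements. So $x$ is equivalent to one of $0,\ e_0,\ e_1,\ e_0+e_1,\ e_1+e_2$. Their squares are $0,1,-1,0,-2$.

(2) The class $e_1+e_2$ contains the root $e_1-e_2$. By (1) we may therefore assume $x=\bar K$, so that $d=2$ or $6$. For $d=6$, $\bar K$ contains the root $e_0-e_1-e_2-e_3$. For $d=2$ it contains no root, since $(K+2y)^2=2+4(K\cdot y+y^2)\equiv2\bmod8$.
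\end{proof}

\subsection{The divisors outside \texorpdfstring{$P_d$}{Pd}}
Let $(Y,\tau)$ have type $d$, and keep the notation of \S\ref{sub:K3}. Since $H^2(Y,\bZ)$ is unimodular, each $v\in2T^*$ determines a class $\bar v\in I/2I$ by the rule
\[
x\in\bar v\iff\tfrac12(\pi^*x+v)\in H^2(Y,\bZ).
\]
The map $v/2\mapsto\bar v$ is an isomorphism $T^*/T\cong I/2I$, with $\bar v^2\equiv-v^2/2\bmod4$. Up to isometries of $I/2I$, it does not depend on $Y$ or on the markings.

\begin{pro}\label{pro:boundary}
The set $\cF_d\setminus P_d$ is the union of the following distinct prime divisors $H_v$.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
&H_{\rm n}&H_u&H_{u'}&H_w&H_{w'}\\ \hline
v^2&-2&-2&-2&-4&-4\\
\text{class}&v\notin2T^*&\bar v=e_0&\bar v=\bar K&\bar v=e_1+e_2&\bar v=\bar K\\
\text{degrees}&\text{all}&\text{all}&d=1,5&d\le7&d=6\\ \hline
\end{array}
\]
\end{pro}

\begin{proof}
We have $K^2=d$, and $\bar K=e_0$ only for $d=9$. So by Lemmas~\ref{lem:orbits} and~\ref{lem:mod2}, the first three columns list the orbits of $(-2)$-vectors. The last two list the orbits of $(-4)$-vectors $v\in2T^*$ such that $\bar v$ contains a root. By \S\ref{sub:K3}, it remains to prove that $X=Y/\tau$ fails to be a del Pezzo surface exactly when such a $(-4)$-vector is orthogonal to the period of $Y$.

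Let $R\subset X$ be a $(-2)$-curve. Its class is a root, and it is disjoint from $C$. Hence $\pi^*R=R'+R''$ for two disjoint $(-2)$-curves exchanged by $\tau$. The algebraic class $v=R'-R''$ has square $-4$ and satisfies $\frac12(\pi^*R+v)=R'$. So $v\in2T^*$, and $\bar v$ contains $R$.

Conversely, let such a vector $v$ be orthogonal to the period, and let $\alpha\in\bar v$ be a root. Then $\frac12(\pi^*\alpha+v)$ is an algebraic class of square $-2$ orthogonal to $\pi^*K_X$. By Riemann--Roch, it or its negative is effective. Hence $-K_X$ is not ample.
\end{proof}

\subsection{The class numbers}
Let $B_1,\dots,B_b$ be the divisors of Proposition~\ref{pro:boundary}. Since $\dim(P_d^*\setminus\cF_d)\le1$, they are all the prime divisors of $P_d^*$ outside $P_d$.

\begin{lem}\label{lem:seq}
In the notation of Proposition~\ref{pro:eq}, there is an exact sequence
\[
0\to\ker(\wt)\to\bigoplus_{j=1}^b\bQ B_j\to\Cl(P_d^*)_\bQ\to\coker(\wt)\to0.
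\]
The last map sends a divisor $D$ to the weight of $f$ whenever $f$ is a semi-invariant with divisor $p^*(D|_{P_d})$ on $V^\circ$.
\end{lem}

\begin{proof}
In characteristic zero, a rational function that is constant on the fibres of $p$ comes from $P_d$. Thus $\bC(P_d)=\bC(V)^G$.

Since $P_d$ is $\bQ$-factorial, its divisors can be pulled back. We claim that $p^*$ identifies the $\bQ$-divisors on $P_d$ with the invariant $\bQ$-divisors on $V^\circ$. Let $Z$ be a component of an invariant divisor. It is a union of orbits of the identity component of $G$, all of dimension $\dim G=\dim V-\dim P_d$. So it dominates a prime divisor of $P_d$. If another such component $Z'$ dominates the same divisor, then a general point of $Z'$ lies in $GZ$. This is a finite union of translates of $Z$, so $Z'$ is one of them. As $p$ is surjective, the prime divisors $D$ of $P_d$ therefore correspond bijectively to the reduced divisors $GZ$, and $p^*D$ is a positive multiple of $GZ$. This proves the claim.

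The ring $\bC[V]$ is factorial. Hence the closure in $V$ of an invariant divisor on $V^\circ$ is the divisor of a rational function, which is then semi-invariant. Likewise, the units on $V^\circ$ are the Laurent monomials in the $f_i$, up to constants. A semi-invariant comes from $P_d$ exactly when its weight is trivial. It follows that
\[
(\cO(P_d)^\times/\bC^\times)_\bQ=\ker(\wt),\qquad\Cl(P_d)_\bQ=\coker(\wt).
\]
Substitute these in the localization sequence
\[
0\to\cO(P_d)^\times/\bC^\times\to\bigoplus_j\bZ B_j\to\Cl(P_d^*)\to\Cl(P_d)\to0,
\]
which is exact on the left because $P_d^*$ is normal and projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:seq} gives $\dim\Cl(P_d^*)_\bQ=b-k+\dim\sX$, which is \eqref{eq:count}. Proposition~\ref{pro:boundary} and Section~\ref{sec:eq} supply the three terms.
\[
\begin{array}{|c|*{9}{c|}}\hline
d&9&8&7&6&5&4&3&2&1\\ \hline
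b&2&2&3&4&4&3&3&3&4\\
k&1&1&1&1&1&2&2&2&3\\
\dim\sX&1&2&2&1&1&2&2&2&2\\ \hline
b-k+\dim\sX&2&3&4&4&4&3&3&3&3\\ \hline
\end{array}
\]
The relations among the $B_j$ form the space $\ker(\wt)$, which has dimension one for $d=1$ and is zero otherwise. The cokernel of $\wt$ is zero unless $d=7,8$. In those degrees it is spanned by the weight of $\delta$, hence by the image of the prime divisor $H_h$.
\end{proof}

\begin{rem}\label{rem:quadric}
The same proof covers $X=\bP^1\times\bP^1$. Here $I=U$ and $T_0=D_{16}$, and $Y/\tau$ is $\mathbb F_0$ or $\mathbb F_2$. The character group of $\Aut(X)$ is finite, so $\wt$ is bijective. In $I/2I$ no class has square $1$. Exactly one has square $2$, and it contains a root, the difference of the two rulings. So $b=2$ and the class number is $2$.
\end{rem}

\section{Heegner divisors on \texorpdfstring{$P_8^*$}{P8*}}\label{sec:eight}

This section is not needed for Theorem~\ref{thm:main}. Its method is the one used for quartic K3 surfaces in \cite{LO}.

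Let $d=8$. The nonzero classes $e_0,e_1,\bar K$ of $I/2I$ have distinct squares, so $O^+(T)$ acts trivially on $T^*/T$. By Lemma~\ref{lem:orbits}, the vectors $v\in2T^*$ with $v^2=-6$ form one orbit. Their divisor is $H_h$. Indeed, if $C$ is tangent to $E$, then $\pi^*E=E'+E''$ with $E'\cdot E''=1$, and $E'-E''$ is such a vector.

Let $\lambda$ be the Hodge class, which descends from $\cO(-1)|_\cD$. Let $\cH_{\rm n},\cH_u,\cH_h$ be the positive rational multiples of $H_{\rm n},H_u,H_h$ whose pullbacks to $\cD$ are reduced. For a vector $v$ defining $H_u$ (resp.\ $H_h$), consider the natural map
\[
\varphi_u\ (\text{resp.\ }\varphi_h)\colon\ \widetilde O^+(v^\perp)\backslash\cD_v\longrightarrow\cF_8,
\]
where $\widetilde O^+\subset O^+$ is the subgroup acting trivially on the discriminant group. Its image is $H_u$ (resp.\ $H_h$). In the second case, let $\cH'$ be the $\bQ$-divisor whose pullback to $\cD_v$ is the reduced sum of the hyperplanes $u^\perp$, where $u\in v^\perp\cap3(v^\perp)^*$ and $u^2=-12$. This is the divisor called $H_{A_3}$ in \cite[\S5]{PSW}; the index is one lower in the introduction of that paper.

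\begin{thm}[{\cite[Theorem 1.3]{PSW}}]\label{thm:eight}
The classes $\lambda,H_h,H_u$ form a basis of $\Cl(P_8^*)_\bQ$, and
\[
76\lambda=\cH_{\rm n}+2\cH_h+57\cH_u,\qquad
\varphi_u^*\cH_u=-\lambda,\qquad
\varphi_h^*\cH_h=-\lambda+\cH'.
\]
\end{thm}

\begin{proof}
Embed $T$ primitively in $L=U^2\oplus E_8^3$, with complement $S=A_1\oplus E_7$. Borcherds' modular form for $L$ has weight $12$, and its divisor is the reduced sum of the hyperplanes $r^\perp$ with $r^2=-2$ \cite{Bo}. Divide it by the linear forms of the $64$ pairs of roots of $S$ and restrict to $\cD$. The result is a modular form of weight $76$ with a character of finite order \cite[Theorem 8.2]{GHS2}. Its divisor is the sum of the $\cD\cap r^\perp$ over the remaining pairs $\pm r$.

Write $r=r_T+r_S\in T^*\oplus S^*$. Then $r^\perp$ meets $\cD$ exactly when $r_S^2>-2$. The vectors of $S^*$ with this property are $0$, two of square $-1/2$, and $56$ of square $-3/2$, and each of these sets lies in one class of $S^*/S$. They contribute $\cH_{\rm n}+\cH_u$, $2\cH_h$ and $56\cH_u$ respectively. This is the first relation. It allows us to replace $H_{\rm n}$ by $\lambda$ in the basis of Theorem~\ref{thm:main}.

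The hyperplane $\cD_v$ is cut out by a linear form, so its normal bundle is $\lambda^{-1}$. Each pullback is therefore $-\lambda$ plus the traces on $\cD_v$ of the other hyperplanes $\cD_w$ of the orbit. If $\cD_w$ meets $\cD_v$, then $v,w$ span a negative definite plane. As $\bar v=\bar w$, the vectors $(v\pm w)/2$ lie in $T$. Their squares are even and negative, with sum $v^2$. This is impossible for $v^2=-2$, which gives the second relation.

For $v^2=-6$ it forces $v\cdot w=-2$, after a choice of the sign of $w$. Then $u=(3w-v)/2$ lies in $v^\perp\cap3(v^\perp)^*$, has square $-12$, and cuts out $\cD_v\cap\cD_w$. Conversely, let such a vector $u$ be given. The sublattice $\bZ v\oplus v^\perp$ has index $3$ in $T$, so the discriminant group of $v^\perp$ has order $6$, and $\pm u/3$ are its two elements of order $3$. Hence $w=(v\pm2u)/3$ lies in $T$ for exactly one sign. This $w$ has square $-6$ and lies in $v+2T$, so it belongs to the orbit of $v$. Each hyperplane of $\cH'$ thus occurs exactly once.
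\end{proof}

\begin{thebibliography}{BLMM17}

\bibitem[AEH]{AEH} V.~Alexeev, P.~Engel and C.~Han, \emph{Compact moduli of K3 surfaces with a nonsymplectic automorphism}, arXiv:2110.13834.

\bibitem[AK11]{AK} M.~Artebani and S.~Kond\=o, \emph{The moduli of curves of genus six and K3 surfaces}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem[AN06]{AN} V.~Alexeev and V.~V.~Nikulin, \emph{Del Pezzo and K3 surfaces}, MSJ Memoirs 15, 2006.

\bibitem[BB66]{BB} W.~L.~Baily and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. 84 (1966).

\bibitem[BLMM17]{BLMM} N.~Bergeron, Z.~Li, J.~Millson and C.~Moeglin, \emph{The Noether--Lefschetz conjecture and generalizations}, Invent. Math. 208 (2017).

\bibitem[Bor95]{Bo} R.~E.~Borcherds, \emph{Automorphic forms on $O_{s+2,2}(\mathbb R)$ and infinite products}, Invent. Math. 120 (1995).

\bibitem[Bru02]{Br} J.~H.~Bruinier, \emph{On the rank of Picard groups of modular varieties attached to orthogonal groups}, Compositio Math. 133 (2002).

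\bibitem[DL]{DL} A.~Di Lorenzo, \emph{Integral Picard group of some stacks of polarized K3 surfaces of low degree}, arXiv:1910.08758.

\bibitem[Dol12]{Do} I.~V.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem[GHS09]{GHS1} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).

\bibitem[GHS13]{GHS2} V.~Gritsenko, K.~Hulek and G.~K.~Sankaran, \emph{Moduli of K3 surfaces and irreducible symplectic manifolds}, Handbook of Moduli I, 2013; arXiv:1012.4155.

\bibitem[GLT15]{GLT} F.~Greer, Z.~Li and Z.~Tian, \emph{Picard groups on moduli of K3 surfaces with Mukai models}, Int. Math. Res. Not. (2015).

\bibitem[HM]{HM} M.~Hattori and Y.~Maeda, \emph{K-moduli wall crossing and automorphic forms for the moduli space of rational elliptic surfaces}, arXiv:2610.10777.

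\bibitem[KKV89]{KKV} F.~Knop, H.~Kraft and T.~Vust, \emph{The Picard group of a $G$-variety}, in Algebraische Transformationsgruppen und Invariantentheorie, DMV Sem. 13, Birkh\"auser, 1989.

\bibitem[LO19]{LO} R.~Laza and K.~G.~O'Grady, \emph{Birational geometry of the moduli space of quartic K3 surfaces}, Compos. Math. 155 (2019).

\bibitem[LY]{LY} Z.~Li and Z.~Ye, \emph{Special cycles and Picard groups of Baily--Borel compactifications}, arXiv:2610.38187.

\bibitem[Ma12]{Ma} S.~Ma, \emph{The unirationality of the moduli spaces of 2-elementary K3 surfaces}, with an appendix by K.-I.~Yoshikawa, Proc. Lond. Math. Soc. 105 (2012); arXiv:1011.1963.

\bibitem[Nik80]{Ni1} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem[Nik83]{Ni2} V.~V.~Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by 2-reflections}, J. Soviet Math. 22 (1983).

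\bibitem[PSW]{PSW} L.~Pan, F.~Si and H.~Wu, \emph{Birational geometry of moduli space of del Pezzo pairs}, arXiv:2309.10467.

\bibitem[Yos04]{Yo} K.-I.~Yoshikawa, \emph{K3 surfaces with involution, equivariant analytic torsion, and automorphic forms on the moduli space}, Invent. Math. 156 (2004).

\end{thebibliography}
\end{document}
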